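\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}{\int_\mathbb{R}}
\newcommand{\bU}{{\hat{u}}}
\newcommand{\bV}{{\hat{v}}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[Stability of isentropic viscous shocks by duality]{Spectral stability of isentropic\\ viscous shocks by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every viscous shock of the isentropic compressible Navier--Stokes equations with $\gamma$-law pressure, $\gamma\geq 1$, is spectrally stable. This contains the three spectral theorems of Barker, Humpherys, Rudd, and Zumbrun, as well as the conclusion of their numerical study.

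The known route to arbitrary amplitude, due to Vasseur and Yao, combines integrated coordinates, the effective velocity, and a weighted energy. We need none of the three. The adjoint eigenvalue problem is a strongly damped wave equation with monotone stiffness, and its ordinary energy identity, together with the Fredholm alternative, gives the result.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional motion of a viscous isentropic gas is governed, in Lagrangian coordinates, by the $p$-system
\begin{equation}\label{psystem}
\begin{split}
v_t-u_x&=0,\\
u_t+p(v)_x&=\left(\frac{u_x}{v}\right)_x,
\end{split}
\end{equation}
for the specific volume $v>0$ and the velocity $u$. Throughout, the pressure is $p(v)=a_0v^{-\gamma}$, with $a_0>0$ and $\gamma\geq1$. A viscous shock of \eqref{psystem} is called \emph{spectrally stable} if the linearization about it has no spectrum in
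\[
P=\{\Rea\lambda\geq0\}\setminus\{0\}.
\]
Spectral information of this kind is the input to the nonlinear stability theory of Zumbrun, Howard, and Mascia \cite{ZH,MZ}.

Matsumura and Nishihara \cite{MN} proved stability under a restriction on the amplitude. Barker, Humpherys, Rudd, and Zumbrun \cite{BHRZ} then established three theorems on the spectrum, each by its own energy argument: stability holds on an explicit range of amplitudes; no shock has a real unstable eigenvalue; and, in the scaling recalled below, every unstable eigenvalue satisfies
\begin{equation}\label{hf}
\Rea\lambda+|\Ima\lambda|\leq\left(\sqrt\gamma+\tfrac12\right)^2.
\end{equation}
Their Evans function computations found no eigenvalue in this region for $1\leq\gamma\leq3$ and Mach numbers up to about $3000$, which pointed to stability in all cases. The strong-shock limit was subsequently treated in \cite{HLZ}, and a computer-assisted proof for particular shocks was given in \cite{BZ}.

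Matsumura and Wang \cite{MW} removed the restriction on the amplitude for certain density-dependent viscosities. For a class of models that includes \eqref{psystem}, this was achieved by Vasseur and Yao \cite{VY}, and He and Huang \cite{HH} extended the result to general pressure and viscosity laws; see also the recent work of Wu and Yuan \cite{WY}. The papers \cite{VY,HH} concern nonlinear stability under zero-mass perturbations. Their linear part is the simplest earlier approach to spectral stability that we know, and the closest to ours. It rests on three devices. One passes to antiderivatives of the perturbation, as in \cite{MN,Go}; one replaces $u$ by the effective velocity $u-(\log v)_x$ of Shelukhin \cite{Sh} and Bresch and Desjardins \cite{BD}; and one weights the energy by the value of $-1/p'(v)$ along the profile.

In this paper, we show that all three can be dropped if the estimate is made on the adjoint problem. It is standard that the linearized problem is Fredholm of index zero on $P$. This fact is normally used only to dispose of the essential spectrum, but it also allows us to examine the cokernel instead of the kernel. An element of the cokernel solves the eigenvalue equation of a Kelvin--Voigt bar,
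\[
\beta_{tt}=(c\beta_x+b\beta_{xt})_x,
\]
whose stiffness $c$ decreases in time. Such a bar can only lose mechanical energy, and stability follows.

{\bf Results.}
Theorem \ref{main} gives spectral stability for every amplitude and every $\gamma\geq1$, and Section \ref{integrated} recovers the three theorems of \cite{BHRZ} from it. Stability at arbitrary amplitude should be credited to \cite{VY}, and the Fredholm lemma and the energy identity of a damped bar are classical. What we believe to be new is the observation that the adjoint problem has this form, and the resulting proof. The argument uses only textbook facts about Sobolev spaces, linear ODE, and Fredholm operators.

{\bf Extensions and open questions.}
The proof does not depend on the form of the $\gamma$-law, and its energy identity survives the addition of capillarity; see Remark \ref{ext}. We do not know whether passing to the adjoint is also useful for the heat-conducting equations, for which Humpherys \cite{Hu2} has recently proved stability of sufficiently strong shocks on an explicit range of parameters.

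\section{Background}\label{background}

A viscous shock is a nonconstant traveling wave $(\bV,\bU)(x-st)$ of \eqref{psystem} with limits $(v_\pm,u_\pm)$ at $\pm\infty$, where $v_\pm>0$. Its speed $s$ is nonzero, since otherwise $\bU$ and $p(\bV)$ would be constant. As in \cite{BHRZ}, we move with the wave and rescale by
\[
(x,t,v,u)\to\left(-\varepsilon sx,\ \varepsilon s^2t,\ v/\varepsilon,\ -u/(\varepsilon s)\right),\qquad \varepsilon=\max(v_-,v_+).
\]
The shock becomes a steady solution of
\begin{equation}\label{rescaled}
\begin{split}
v_t+v_x-u_x&=0,\\
u_t+u_x+(av^{-\gamma})_x&=\left(\frac{u_x}{v}\right)_x,
\end{split}
\end{equation}
with $a=a_0\varepsilon^{-\gamma-1}s^{-2}>0$. Hence $\bU'=\bV'$ and, after one integration,
\begin{equation}\label{profile}
\bV'/\bV=\bV-1+a(\bV^{-\gamma}-1).
\end{equation}
The right-hand side is strictly convex in $\bV$ and vanishes at the two end values, so it is negative between them. Thus $\bV'<0$ and $0<v_+<v_-=1$.

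Define
\[
b(x)=\frac{1}{\bV(x)},\qquad c(x)=\frac{a\gamma}{\bV(x)^{\gamma+1}}.
\]
These functions are smooth and positive, and have positive limits $b_\pm$, $c_\pm$. By \eqref{profile}, all of their derivatives tend to zero at $\pm\infty$. The only other property that we need for the main theorem is
\begin{equation}\label{sign}
c'>0,
\end{equation}
which holds because $\bV'<0$.

Since $\bU'=\bV'$, the linearization of $u_x/v$ about the profile is $bu'+b'v$. The eigenvalue problem for \eqref{rescaled} is therefore
\begin{equation}\label{eigen}
\begin{split}
&\lambda v+v'-u'=0,\\
&\lambda u+u'-\left((c+b')v\right)'-(bu')'=0.
\end{split}
\end{equation}
(In \cite{BHRZ}, the coefficient $c+b'$ is expanded by means of \eqref{profile} and written as $h(\bV)/\bV^{\gamma+1}$.) We denote the left-hand side of \eqref{eigen} by $(\lambda-L)(v,u)$, where $L$ acts in $Y=L^2(\RR)\times L^2(\RR)$ with domain $X=H^1(\RR)\times H^2(\RR)$. Spectral stability means that $\lambda-L:X\to Y$ is invertible for all $\lambda\in P$.

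\begin{lemma}\label{fredholm}
For $\lambda\in P$, the operator $\lambda-L:X\to Y$ is Fredholm of index zero.
\end{lemma}

This is the usual statement that the essential spectrum avoids $P$; see \cite{He,Pa,ZH}. It reflects only the stability of the two constant end states and does not involve \eqref{sign}. For completeness, a proof is given in Appendix \ref{index}.

\section{Stability of arbitrary-amplitude shocks}

We now prove the main result, by a single energy identity for the adjoint of \eqref{eigen}.

\begin{theorem}\label{main}
For every $\gamma\geq1$, all viscous shocks of \eqref{psystem} are spectrally stable.
\end{theorem}

\begin{proof}
Fix $\lambda\in P$. By Lemma \ref{fredholm}, it is enough to show that the range of $\lambda-L$ is dense. Suppose that $(\alpha,\beta)\in Y$ satisfies $\ip(\alpha f+\beta g)=0$ for every $(f,g)$ in the range. Writing $E=\lambda-d/dx$, we have, in the sense of distributions,
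\begin{subequations}\label{adj}
\begin{align}
E\alpha&=-(c+b')\beta',\label{adj:1}\\
E\beta&=(b\beta'-\alpha)'.\label{adj:2}
\end{align}
\end{subequations}
If $\alpha,\beta\in H^m$, then \eqref{adj:2} gives $\beta\in H^{m+1}$, and \eqref{adj:1} then gives $\alpha\in H^{m+1}$. So both functions lie in every $H^m$, and we may integrate by parts freely.

Put $w=E\beta$ and apply $E$ to \eqref{adj:2}. Since $E(b\beta')=bw'-b'\beta'$, the terms in $b'$ cancel when we substitute \eqref{adj:1}, and we are left with
\begin{equation}\label{wave}
\lambda w-w'=(c\beta'+bw')'.
\end{equation}
Multiply by $\bar w$, integrate, and take the real part:
\[
\Rea\lambda\ip|w|^2+\Rea\ip c\beta'\bar w'+\ip b|w'|^2=0.
\]
Inserting $w'=\lambda\beta'-\beta''$ in the middle term and integrating by parts, we obtain
\begin{equation}\label{energy}
\Rea\lambda\ip\left(|w|^2+c|\beta'|^2\right)+\frac12\ip c'|\beta'|^2+\ip b|w'|^2=0.
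\end{equation}
Every term is nonnegative and $c'>0$, so $\beta'=0$. As $\beta\in L^2$, it follows that $\beta=0$. Then $\alpha'=0$ by \eqref{adj:2}, and so $\alpha=0$.
\end{proof}

\begin{remark}
Equation \eqref{wave} reads $E^2\beta=(c\beta'+bE\beta')'$, and $E$ represents the time derivative at a fixed particle when time runs backward. This is the bar equation of the introduction, and \eqref{energy} is its balance of kinetic and elastic energy. In backward time the particles expand as they cross the shock, so the bar softens. The translational eigenfunction $(\bV',\bU')$, which is the usual reason for integrating \eqref{eigen}, causes no trouble here. Its counterparts for \eqref{adj} at $\lambda=0$ are the constants, on which every term of \eqref{energy} vanishes.
\end{remark}

\begin{remark}\label{ext}
For a smooth pressure with $p'<0<p''$ and a viscous term $(\nu(v)u_x/v)_x$ with $\nu$ smooth and positive, the same proof applies, with $b=\nu(\bV)/\bV$ and $c=-p'(\bV)$ in rescaled variables.

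Because the multiplier $\bar w$ carries no weight, the identity also tolerates a capillary term $-\kappa v_{xxx}$, with $\kappa>0$ constant, on the right of the second equation in \eqref{rescaled}. This is the model studied in \cite{Hu1}. The term adds $-\kappa\beta''''$ to the right of \eqref{wave}, and hence $\kappa\Rea\lambda\ip|\beta''|^2\geq0$ to the left of \eqref{energy}. For profiles with $\bV'<0$, of any amplitude, the adjoint problem thus has no nonzero solution in $\bigcap_m H^m$ when $\Rea\lambda\geq0$. We do not pursue that model further.
\end{remark}

\section{No unstable eigenvalues in integrated coordinates}\label{integrated}

The estimates of \cite{BHRZ} are carried out for the integrated form of \eqref{eigen},
\begin{equation}\label{ep}
\begin{split}
&\lambda v+v'-u'=0,\\
&\lambda u+u'-(c+b')v'=bu''.
\end{split}
\end{equation}
We have not needed this system, but for the sake of comparison we transfer our result to it, including the point $\lambda=0$.

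\begin{corollary}\label{cor}
If $\Rea\lambda\geq0$, then \eqref{ep} has no nonzero solution in $X$.
\end{corollary}

\begin{proof}
Let $(v,u)\in X$ be a solution; it suffices to show that $v'=u'=0$. The first equation gives $v'\in H^1$, and the second then gives $u'\in H^2$. So $(v',u')$ lies in $X$ and solves \eqref{eigen}. If $\lambda\neq0$, it vanishes by Theorem \ref{main}.

If $\lambda=0$, then $u'=v'$ and $(bv')'=(1-c)v'$. Differentiating \eqref{profile} shows that $\bV'$ satisfies the same first-order equation as $v'$, so $v'=C\bV'$ for some constant $C$. Integration over $\RR$ gives $C(v_+-1)=0$, whence $C=0$.
\end{proof}

Theorem \ref{main} contains the stability theorem of \cite[Section 3]{BHRZ}, without its hypothesis on the amplitude. Together with Corollary \ref{cor}, it also contains the absence of real unstable spectrum \cite[Section 4]{BHRZ} and the bound \eqref{hf} of \cite[Section 5]{BHRZ}, since the set of eigenvalues to be bounded is empty.

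\begin{remark}
In the present notation, the linear part of the argument of \cite{VY,HH} runs as follows. One checks that an eigenfunction of \eqref{eigen} has decaying antiderivatives, which solve \eqref{ep}. The new unknown $q=u-bv'$ converts \eqref{ep} into
\[
\lambda v+v'-q'=(bv')',\qquad \lambda q+q'=cv',
\]
and these two equations are tested against $\bar v$ and $\bar q/c$. This excludes eigenvalues, and Lemma \ref{fredholm} is then needed to exclude the rest of the spectrum. The two proofs of spectral stability thus share Lemma \ref{fredholm} and the sign condition \eqref{sign}. In ours, the integration, the change of velocity, and the choice of weight are replaced by the elimination of $\alpha$ from \eqref{adj}.
\end{remark}

\appendix
\section{The Fredholm index}\label{index}

Here we prove Lemma \ref{fredholm} by the standard count of decaying solutions. Fix $\lambda\in P$, and let $X_\pm=H^1(\RR_\pm)\times H^2(\RR_\pm)$.

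Suppose first that $b$ and $c$ are positive constants. Then \eqref{eigen} is a first-order system for $(v,u,u')$, whose characteristic exponents are the roots of the cubic
\[
\Delta(\mu)=\det\begin{pmatrix}\lambda+\mu&-\mu\\-c\mu&\lambda+\mu-b\mu^2\end{pmatrix}.
\]
No root is imaginary. Indeed, $\Delta(0)=\lambda^2\neq0$, while for real $\xi\neq0$,
\[
\Delta(i\xi)=z^2+b\xi^2z+c\xi^2,\qquad z=\lambda+i\xi,
\]
and a quadratic with positive coefficients has no zero with $\Rea z\geq0$. This has two consequences.
\begin{enumerate}
\item[(i)] We have $|\Delta(i\xi)|\geq\delta(1+|\xi|)^3$ for some $\delta>0$. By the Fourier transform and Cramer's rule, $\lambda-L$ maps $X$ onto $Y$.
\item[(ii)] By continuity, the number $n$ of roots with negative real part, counted with multiplicity, is the same for all $b,c>0$. The solutions of \eqref{eigen} in $X_+$ and in $X_-$ form spaces of dimensions $n$ and $3-n$, respectively.
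\end{enumerate}

Now let $b$ and $c$ be as in Section \ref{background}. Composing $\lambda-L$ with the isomorphism
\[
(f,g)\mapsto\left(f,\ -\frac{g+(c+b')f}{b}\right)
\]
of $Y$, we obtain an operator of the form
\[
T(v,u)=(v',u'')-B(x)(v,u,u').
\]
The $2\times3$ matrix $B(x)$ is continuous, and its limits $B_\pm$ at $\pm\infty$ are the matrices that belong to the constants $(b_\pm,c_\pm)$. Define $T_0$ by replacing $B$ with $B_\pm$ on $\RR_\pm$. Multiplication by a bounded function that tends to zero at infinity is compact from $H^1$ to $L^2$, so $T-T_0:X\to Y$ is compact. It remains to show that $T_0$ is Fredholm of index zero.

Let $T_0$ act on each half-line separately, as a map $X_-\oplus X_+\to Y$. This map is onto, as we see by restricting to $\RR_\pm$ the whole-line solutions given by (i). By (ii), its kernel has dimension $(3-n)+n=3$. Finally, $X$ is the closed subspace of $X_-\oplus X_+$ on which $v$, $u$, and $u'$ match at $x=0$, and it has codimension $3$. Hence $T_0:X\to Y$ is Fredholm of index $3-3=0$.\qed

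\begin{thebibliography}{10}

\bibitem{BHRZ}
B.~Barker, J.~Humpherys, K.~Rudd, and K.~Zumbrun.
\newblock Stability of viscous shocks in isentropic gas dynamics.
\newblock {\em Comm. Math. Phys.}, 281:231--249, 2008.
\newblock Section numbers refer to arXiv:0705.4237.

\bibitem{BZ}
B.~Barker and K.~Zumbrun.
\newblock Numerical proof of stability of viscous shock profiles.
\newblock {\em Math. Models Methods Appl. Sci.}, 26:2451--2469, 2016.

\bibitem{BD}
D.~Bresch and B.~Desjardins.
\newblock Existence of global weak solutions for a 2{D} viscous shallow water equations and convergence to the quasi-geostrophic model.
\newblock {\em Comm. Math. Phys.}, 238:211--223, 2003.

\bibitem{Go}
J.~Goodman.
\newblock Nonlinear asymptotic stability of viscous shock profiles for conservation laws.
\newblock {\em Arch. Rational Mech. Anal.}, 95:325--344, 1986.

\bibitem{HH}
L.~He and F.~Huang.
\newblock Nonlinear stability of large amplitude viscous shock wave for general viscous gas.
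\newblock {\em J. Differential Equations}, 269:1226--1242, 2020.
\newblock arXiv:1910.08939.

\bibitem{He}
D.~Henry.
\newblock {\em Geometric theory of semilinear parabolic equations}.
\newblock Lecture Notes in Mathematics 840. Springer-Verlag, Berlin, 1981.

\bibitem{Hu1}
J.~Humpherys.
\newblock On the shock wave spectrum for isentropic gas dynamics with capillarity.
\newblock {\em J. Differential Equations}, 246:2938--2957, 2009.

\bibitem{Hu2}
J.~Humpherys.
\newblock Spectral stability for strong ideal-gas shock layers.
\newblock Preprint, arXiv:2610.22660.

\bibitem{HLZ}
J.~Humpherys, O.~Lafitte, and K.~Zumbrun.
\newblock Stability of isentropic {N}avier--{S}tokes shocks in the high-{M}ach number limit.
\newblock {\em Comm. Math. Phys.}, 293:1--36, 2010.

\bibitem{MZ}
C.~Mascia and K.~Zumbrun.
\newblock Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems.
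\newblock {\em Arch. Ration. Mech. Anal.}, 172:93--131, 2004.

\bibitem{MN}
A.~Matsumura and K.~Nishihara.
\newblock On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas.
\newblock {\em Japan J. Appl. Math.}, 2:17--25, 1985.

\bibitem{MW}
A.~Matsumura and Y.~Wang.
\newblock Asymptotic stability of viscous shock wave for a one-dimensional isentropic model of viscous gas with density dependent viscosity.
\newblock {\em Methods Appl. Anal.}, 17:279--290, 2010.

\bibitem{Pa}
K.~J. Palmer.
\newblock Exponential dichotomies and transversal homoclinic points.
\newblock {\em J. Differential Equations}, 55:225--256, 1984.

\bibitem{Sh}
V.~V. Shelukhin.
\newblock On the structure of generalized solutions of the one-dimensional equations of a polytropic viscous gas.
\newblock {\em J. Appl. Math. Mech.}, 48:665--672, 1984.

\bibitem{VY}
A.~F. Vasseur and L.~Yao.
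\newblock Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic {N}avier--{S}tokes equations with density dependent viscous coefficient.
\newblock {\em Commun. Math. Sci.}, 14:2215--2228, 2016.

\bibitem{WY}
X.~Wu and Q.~Yuan.
\newblock Orbital stability and an explicit asymptotic shift formula for isentropic {N}avier--{S}tokes shocks of arbitrary strength under large perturbations.
\newblock Preprint, arXiv:2612.40865.

\bibitem{ZH}
K.~Zumbrun and P.~Howard.
\newblock Pointwise semigroup methods and stability of viscous shock waves.
\newblock {\em Indiana Univ. Math. J.}, 47:741--871, 1998.

\end{thebibliography}
\end{document}
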